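\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{Exact Neutrino Oscillation Probabilities from Tri-Bimaximality and the Threshold for Planck Scale Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
First-order studies find that the flavour-blind Planck scale operator changes tri-bimaximal mixing mainly through the solar angle, and changes the maximal oscillation probability by about 10\%. We solve the three-flavour problem exactly, for any strength $\mu$ of the operator and all phases. A linear system decides whether given oscillation probabilities can occur, and generically returns $\mu$ and the absolute masses in closed form. For every $\mu>0$, the Planck value included, every generic set of oscillation probabilities does occur if the neutrinos are heavy enough. We prove a lower bound on the strength needed for the measured parameters and construct, for every lightest mass, exact solutions within 15\% of it. For normal ordering at the Planck value, the threshold mass lies between 50.9 and 52.2~eV. With hierarchical masses, an operator of scale $6\times10^{15}$~GeV brings all six oscillation parameters into their $1\sigma$ intervals. The Planck scale itself suffices if the operator acts on right-handed neutrinos.
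\end{abstract}

\section{Introduction}

Solar, atmospheric, reactor and accelerator experiments have established that neutrinos oscillate. The probabilities are fixed by two splittings $\Delta_{21}$ and $\Delta_{31}$, where $\Delta_{ij}=m_i^2-m_j^2$, three angles $\theta_{ij}$ and a phase $\delta$. We write $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. For normal ordering, a global fit that includes JUNO gives \cite{nufit}
\begin{equation}\label{data}
\begin{gathered}
\Delta_{21}=7.451\times10^{-5}\,\mathrm{eV}^2,\qquad
\Delta_{31}=2.514\times10^{-3}\,\mathrm{eV}^2,\\
s_{12}^2=0.3039,\quad s_{13}^2=0.0224,\quad
\theta_{23}=\left(43.86^{+4.35}_{-0.88}\right)^\circ,\quad
\delta=\left(207^{+24}_{-38}\right)^\circ .
\end{gathered}
\end{equation}
Tri-bimaximal (TBM) mixing \cite{hps}, with $s_{12}^2=1/3$, $\theta_{23}=45^\circ$ and $\theta_{13}=0$, can therefore hold only before corrections.

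One expected correction is the dimension-5 operator induced by gravity \cite{op}. If it is flavour blind, it adds $\mu\lambda$ to the mass matrix, where
\begin{equation}
\lambda_{\alpha\beta}=1,\qquad \mu=(174\,\mathrm{GeV})^2/M_X .
\end{equation}
For $M_X=M_{Pl}$ one has $\mu=2.5\times10^{-6}$~eV.

Vissani, Narayan and Berezinsky \cite{vnb} developed the first-order theory. They estimated $\theta_{13}\sim\sqrt2\mu/(m_3-m_1)$ and also considered $M_X<M_{Pl}$. Dighe, Goswami and Rodejohann \cite{dgr} applied this theory to TBM and showed that the effect depends on the charged lepton phases. Koranga \cite{kor} set these phases to zero and took a common mass of 2~eV. He found shifts of $\theta_{12}$ up to $3.5^\circ$, and a change of about 10\% in the maximal two-flavour probability. The first-order formulas remain in use \cite{recent}. Other small perturbations of the mass matrix are studied in \cite{other}, and Planck-suppressed terms in seesaw models in \cite{borah}.

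These treatments do not determine which oscillation probabilities the operator can produce from TBM. In particular, they do not apply once it is strong enough to generate the measured $\theta_{13}$, because it is then comparable to or larger than $m_2-m_1$. In this paper we answer the question without expanding in $\mu$. Section~2 gives the exact solution. Section~3 finds the probabilities that can be reached and the strength they require. Section~4 gives the numerical values.

\section{Neutrino Mixing and Mass Squared Differences to All Orders}

We work with the low-energy mass matrix in the charged lepton mass basis. Define
\[
\be=(1,0,0)^T,\qquad \bp=(0,1,-1)^T/\sqrt2,\qquad \bq=(0,1,1)^T/\sqrt2 .
\]
The TBM matrix $T$ has the columns
\begin{equation}
v_1=(\sqrt2\,\be-\bp)/\sqrt3,\qquad v_2=(\be+\sqrt2\,\bp)/\sqrt3,\qquad v_3=\bq .
\end{equation}
The unperturbed mass matrix is $U^*\diag(M_i)U^\dagger$, with $U=\diag(e^{if_i})\,T\,\diag(e^{ia_i})$. The masses $M_i\ge0$ and all the phases are free. After adding $\mu\lambda$ and absorbing the $f_i$ in the lepton fields, the full matrix is
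\begin{equation}\label{N}
N=T\,\diag(\hat M_i)\,T^T+\mu\,uu^T,\qquad u=(e^{if_1},e^{if_2},e^{if_3})^T,
\end{equation}
where $\hat M_i=M_ie^{-2ia_i}$. We put $u_i=u^Tv_i$, so that $\sum_i|u_i|^2=3$. Writing $(f_1,f_2,f_3)=(\chi,\sigma+\phi,\sigma-\phi)$, we have
\begin{equation}\label{ucomp}
u^T\be=e^{i\chi},\qquad u^T\bp=i\sqrt2\,e^{i\sigma}\sin\phi,\qquad u^T\bq=\sqrt2\,e^{i\sigma}\cos\phi .
\end{equation}
The case $u\propto v_2$, in which the mixing is unchanged \cite{dgr}, is $f=(0,0,\pi)$ in this convention.

The vacuum probabilities are
\begin{equation}
P(\nu_\alpha\to\nu_\beta)=\left|\left[\exp(-iN^\dagger N L/2E)\right]_{\beta\alpha}\right|^2 .
\end{equation}
We call a unitary matrix $V$ together with $\Delta_{21}$ and $\Delta_{31}$ a \emph{pattern}. A pattern is \emph{reached} if, for some matrix (\ref{N}) and some diagonal phase matrix $D$,
\begin{equation}\label{reach}
N^\dagger N=m_1^2+DV\diag(0,\Delta_{21},\Delta_{31})V^\dagger D^\dagger .
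\end{equation}
Since the matter potential is diagonal, $N$ then gives the probabilities of the pattern at all $L$ and $E$, in vacuum and in any matter profile.

Suppose that $u_1u_2u_3\ne0$, and introduce
\begin{equation}\label{z}
z_j=\mu\left(\hat M_j\,u_j^*/u_j+\tfrac32\mu\right).
\end{equation}
In the TBM basis $N_{ij}=\hat M_i\delta_{ij}+\mu u_iu_j$. Multiplying out gives the exact formula
\begin{equation}\label{H}
(T^TN^\dagger NT)_{ij}=\left|\frac{z_i}{\mu}-\frac{3\mu}{2}\right|^2\delta_{ij}+u_i^*u_j\,(z_i^*+z_j).
\end{equation}
The off-diagonal entries are linear in $z$ and contain no other dependence on $\mu$. This makes it possible to invert the formula.

Given a pattern and phases $D$ and $u$, let
\[
h=T^TDV\diag(0,\Delta_{21},\Delta_{31})V^\dagger D^\dagger T,\qquad g_{ij}=\frac{h_{ij}}{u_i^*u_j}\quad(i\ne j).
\]
For $\{i,j,k\}=\{1,2,3\}$, define
\begin{equation}
\begin{gathered}
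x_i=\tfrac12\Re(g_{ij}+g_{ik}-g_{jk}),\qquad y=(0,\ \Im g_{12},\ \Im g_{13}),\\
b_i=h_{ii}+(3-2|u_i|^2)\,x_i .
\end{gathered}
\end{equation}

\begin{result}\label{r1}
The pattern is reached with the phases $D$ and $u$, and some $\mu>0$, if and only if
\begin{equation}\label{c1}
\Im(g_{12}+g_{23}+g_{31})=0
\end{equation}
and the three linear equations
\begin{equation}\label{c2}
A\,(x_i^2+y_i^2)+B\,y_i+C=b_i,\qquad i=1,2,3,
\end{equation}
have a real solution with $A>0$. All solutions are then given by (\ref{z}) and
\begin{equation}\label{sol}
\mu=\frac1{\sqrt A},\qquad z_j=x_j+i\Big(y_j+\frac{B}{2A}\Big),\qquad m_1^2=\frac{B^2+9}{4A}-C .
\end{equation}
\end{result}

\noindent\emph{Proof.} By (\ref{H}), the off-diagonal part of (\ref{reach}) reads $z_i^*+z_j=g_{ij}$. Its real part is equivalent to $\Re z_i=x_i$. Its imaginary part is solvable exactly when (\ref{c1}) holds, and then $\Im z_i=y_i+y_0$ with $y_0$ an arbitrary real number. The diagonal part becomes
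\[
h_{ii}+m_1^2=\frac{x_i^2+(y_i+y_0)^2}{\mu^2}+(2|u_i|^2-3)\,x_i+\frac94\mu^2 .
\]
This is (\ref{c2}) with $A=\mu^{-2}$, $B=2Ay_0$ and $C=Ay_0^2+9/(4A)-m_1^2$.

Conversely, a solution with $A>0$ defines $N$ through (\ref{sol}) and (\ref{z}), and this $N$ satisfies (\ref{reach}). The squared masses are non-negative because they are the eigenvalues of $N^\dagger N$. \hfill$\square$

\medskip
When the system (\ref{c2}) is non-singular, Cramer's rule gives
\begin{equation}
\frac1{\mu^2}=\frac{\det(b_i,\ y_i,\ 1)}{\det(x_i^2+y_i^2,\ y_i,\ 1)},
\end{equation}
where $i$ labels the rows. Thus the oscillation parameters and the phases $D$ and $u$ fix the scale $M_X$ and the whole matrix $N$, including the absolute masses and the Majorana phases.

The assumption $u_1u_2u_3\neq0$ loses no solution for the measured data. If $u_i=0$, then $v_i$ is an eigenvector of $N^\dagger N$. For $i=2$ or $3$, some $|V_{ej}|^2$ would equal $1/3$ or $0$, which is outside the $3\sigma$ ranges \cite{nufit}. If $u_1=0$, then $2e^{if_1}=e^{if_2}-e^{if_3}$. This forces $u\propto v_2$, so the mixing remains TBM.

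\section{Oscillation Probabilities Reachable by Planck Scale Effects}

Let $\nu_i$ be the columns of $V$. Any matrix
\begin{equation}\label{tak}
N=DV^*\diag(m_ie^{i\rho_i})V^\dagger D,
\end{equation}
with $D$ a diagonal phase matrix, has the pattern $(V,\Delta_{21},\Delta_{31})$. It has the form (\ref{N}) exactly when $N-\mu uu^T$ has vanishing $(\be,\bq)$, $(\bp,\bq)$ and $(v_1,v_2)$ entries. Here the $(x,y)$ entry of a matrix $X$ means $x^TXy$.

\subsection*{Every generic pattern is reached}

\begin{result}\label{r2}
Let $V_{e1}V_{e2}V_{e3}\ne0$, and let $|V_{\mu i}|\ne|V_{\tau i}|$ for at least one $i$. Fix any splittings and any $\mu>0$. Then the pattern is reached with this $\mu$ for every sufficiently large $m_1$.
\end{result}

\noindent\emph{Proof.} We first find a basis in which $V$ is real. Rephase the columns so that $V_{ei}>0$. The real span of the $\nu_i$ then contains $\be=\sum_iV_{ei}\nu_i$. The orthogonal complement of $\be$ in this span is a real plane of vectors with only $\mu$ and $\tau$ components. Two orthonormal vectors $w,w'$ in this plane obey $|w_\mu|^2+|w'_\mu|^2=1$. By rotating the pair continuously we can therefore arrange $|w_\mu|^2=1/2$.

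After rephasing the $\mu$ and $\tau$ rows, $w=\bp$ and $w'=\bq'\equiv e^{i\kappa}\bq$ for some $\kappa$. Hence $V=T'Q$, where $T'=(v_1,v_2,\bq')$ and $Q$ is real orthogonal. If $\cos\kappa$ vanished, every real combination of $\bp$ and $\bq'$ would have $\mu$ and $\tau$ components of equal modulus. This is excluded by hypothesis, so $\cos\kappa\ne0$.

Choose $k$ with $Q_{3k}\ne0$, and let $Q_k$ be the $k$-th column of $Q$. Put $m=m_1$. In (\ref{tak}) take $\rho_k=\rho/m$, the other $\rho_i=0$, and $D=e^{iX/m}$ with $X=\diag(\xi,\alpha,-\alpha)$. Since $m_i=m+O(1/m)$,
\begin{equation}
T'^TNT'=m+iY+O(1/m),\qquad Y=\rho\,Q_kQ_k^T+2\Re(T'^\dagger XT').
\end{equation}
The off-diagonal entries are analytic in $1/m$ at $1/m=0$. We must equate them to those of $\mu T'^Tuu^TT'$. This gives six real equations for $\chi,\sigma,\phi,\rho,\alpha,\xi$.

At $1/m=0$, by (\ref{ucomp}), the real parts of the $(\bp,\bq')$, $(v_1,v_2)$ and $(\be,\bq')$ equations are
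\begin{equation}
\begin{gathered}
\sin2\phi\,\sin(2\sigma+\kappa)=0,\\
\cos2\chi-\sin\phi\,\sin(\chi+\sigma)+2\sin^2\phi\,\cos2\sigma=0,\\
\cos\phi\,\cos(\chi+\sigma+\kappa)=0 .
\end{gathered}
\end{equation}
They are solved by $\phi=0$, $\chi=\pi/4$, $\sigma=\pi/4-\kappa$. At this point their Jacobian with respect to $(\phi,\chi,\sigma)$ is triangular, with diagonal entries $2\cos\kappa$, $-2$ and $-1$.

The imaginary parts prescribe three entries of $Y$, which are linear in $(\rho,\alpha,\xi)$:
\begin{itemize}
\item The $(\be,\bq')$ entry is $\rho V_{ek}Q_{3k}$.
\item The $(\bp,\bq')$ entry is $2\alpha\cos\kappa$ plus a multiple of $\rho$.
\item The $(v_1,v_2)$ entry is $2\sqrt2\,\xi/3$ plus a multiple of $\rho$.
\end{itemize}
This linear map is invertible. The six equations therefore have a solution at $1/m=0$, and their Jacobian there is block triangular and invertible. The implicit function theorem gives an exact solution for all small $1/m$. \hfill$\square$

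\medskip
So, even at the Planck value of $\mu$, the effect on the probabilities is not confined to the solar angle or to 10\%. With the unperturbed masses and phases free, a generic set of oscillation probabilities cannot exclude TBM plus the Planck scale operator. An exclusion must use the absolute masses, to which we now turn.

\subsection*{A lower bound on the strength}

\begin{result}\label{r3}
Suppose that a pattern with distinct masses and $0<\theta_{13}\le15^\circ$ is reached. Then $\mu\ge\mu_-$ for all values of the phases, where
\begin{equation}\label{low}
\mu_-=\begin{cases}
\dfrac{s_{13}}{\sqrt2}\sqrt{1-\tfrac98s_{13}^2}\;(m_3-m_2)&\text{for normal ordering},\\[2ex]
\dfrac{\sin2\theta_{13}}{3}\,(m_1-m_3)&\text{for inverted ordering}.
\end{cases}
\end{equation}
\end{result}

\noindent\emph{Proof.} The first step is a residual estimate of the Davis--Kahan and Wedin type \cite{dk}. Absorb $D$ in $V$, so that $N\nu_i=m_ie^{i\rho_i}\nu_i^*$. Let $v$ be the column of $T$ with the largest overlap with $\nu_3$. Choosing the phase of $\nu_3$, write
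\[
v=\cos\Theta\,\nu_3+\sin\Theta\,n,\qquad \cos^2\Theta\ge1/3,
\]
where $n$ is a unit vector in the span of $\nu_1$ and $\nu_2$.

If $v=\bq$, then $v$ is orthogonal to $\be$, and $\Theta\ge\theta_{13}$. Otherwise $v$ is within $54.8^\circ$ of $\be$, while $\nu_3$ is at $90^\circ-\theta_{13}$ from $\be$. The triangle inequality for angles between complex lines then gives $\Theta>20^\circ$. In both cases $\theta_{13}\le\Theta\le54.8^\circ$.

By (\ref{N}), the distance from $Nv$ to the complex line through $v$ is
\[
\mu\,|u^Tv|\sqrt{3-|u^Tv|^2}\le\tfrac32\mu .
\]
On the other hand, $v$ is real, $Nn$ is orthogonal to $\nu_3^*$, and $m_1\le|Nn|\le m_2$. For any complex number $c$,
\[
|Nv-cv|^2\ge\cos^2\Theta\,(m_3-|c|)^2+\sin^2\Theta\,(|Nn|-|c|)^2\ge\gamma^2\sin^2\Theta\cos^2\Theta,
\]
where $\gamma=\min(|m_3-m_1|,|m_3-m_2|)$. Hence
\begin{equation}\label{dk}
\mu\ge\tfrac13\gamma\sin2\Theta .
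\end{equation}
This proves (\ref{low}) for inverted ordering. It also proves it for normal ordering when $\sin\Theta\ge3s_{13}/(2\sqrt2)$.

In the remaining case $\Theta<16^\circ$, so $v=\bq$. The unit vector $t=\sin\Theta\,\nu_3-\cos\Theta\,n$ is orthogonal to $\bq$, and we write $t=t_e\be+t_p\bp$. Since $\nu_3=\cos\Theta\,\bq+\sin\Theta\,t$, we have $|t_e|=s_{13}/\sin\Theta$. Evaluating $t^TN\bq$ in two ways gives
\[
\mu\,|u^Tt|\,|u^T\bq|=\sin\Theta\cos\Theta\,\big|m_3e^{i\rho_3}-n^TNn\big|\ge(m_3-m_2)\sin\Theta\cos\Theta .
\]
Put $c=|\cos\phi|$ and $s=|\sin\phi|$. From (\ref{ucomp}) and the inequality of arithmetic and geometric means,
\[
\frac{|t_e|\,|u^Tt|\,|u^T\bq|}{\sqrt2}\le c|t_e|^2+\sqrt2\,cs\,|t_e||t_p|\le\Big(c+\frac{s^2}{2}\Big)|t_e|^2+|t_p|^2\le1 .
\]
Therefore $\mu\ge(m_3-m_2)s_{13}\cos\Theta/\sqrt2$. Since $\cos^2\Theta>1-\frac98s_{13}^2$ in this case, (\ref{low}) follows. \hfill$\square$

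\subsection*{Exact solutions near the bound}

Let $r$ be the ratio of $\Delta_{21}$ to the largest splitting. We assume
\begin{equation}\label{box}
0.28\le s_{12}^2\le\tfrac13,\qquad 0.14\le s_{13}\le0.16,\qquad 0.028\le r\le0.032 .
\end{equation}
These intervals contain the $3\sigma$ ranges for both orderings \cite{nufit}. Define
\begin{equation}\label{defs}
\begin{gathered}
d=m_2-m_1,\qquad \bar m=c_{12}^2m_1+s_{12}^2m_2,\qquad G=m_3-\bar m,\qquad \epsilon=d/G,\\
\tan2\eta=\frac{\epsilon\,s_{13}\sin2\theta_{12}}{c_{13}^2-\epsilon\cos2\theta_{12}},\qquad |\eta|<\pi/4 .
\end{gathered}
\end{equation}

\begin{result}\label{r4}
Assume (\ref{box}). Take either ordering, any lightest mass and any $\delta$, and let $\theta_{23}$ satisfy
\begin{equation}\label{sum}
\cot2\theta_{23}=-\tan2\eta\,\cos\delta .
\end{equation}
Then the pattern is reached, with these masses, at the strength
\begin{equation}\label{up}
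\mu_+=\frac{c_{13}|G|}{\sqrt2}\left(s_{13}\cos\eta-\epsilon\,s_{12}c_{12}\sin\eta\right)\le\frac{s_{13}c_{13}|G|}{\sqrt2}.
\end{equation}
\end{result}

\noindent\emph{Proof.} The argument uses only the angle ranges in (\ref{box}) and the two conditions
\begin{equation}\label{hyp}
-0.04\le\epsilon\le0.7,\qquad \text{sum of the two smallest $m_i$}\ \ge\ 0.112\,|G| .
\end{equation}
To verify them, note that
\begin{equation}\label{eps}
\frac1\epsilon=c_{12}^2+\frac{\Delta_{32}}{\Delta_{21}}\,\frac{m_1+m_2}{m_2+m_3}.
\end{equation}
For normal ordering the last ratio increases with $m_1$. Its value at $m_1=0$ gives $0<\epsilon<0.22$, and also $m_2\ge\sqrt r\,m_3\ge0.16\,G$. For inverted ordering the last ratio exceeds 1, so $-0.04<\epsilon<0$, and $m_1\ge0.98\,m_2\ge0.98\,|G|$.

Up to column phases, the standard parametrization is $V=R_{23}\Gamma R_{13}R_{12}$, with real rotations $R_{ij}$ and $\Gamma=\diag(1,1,e^{i\delta})$. Take $\rho_i=0$ in (\ref{tak}). Before rephasing, $N=R_{23}\Gamma^*K\Gamma^*R_{23}^T$, where
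\begin{equation}
K=\bar m+\begin{pmatrix}
s_{13}^2G&c_{13}s_{12}c_{12}d&s_{13}c_{13}G\\
c_{13}s_{12}c_{12}d&d\cos2\theta_{12}&-s_{13}s_{12}c_{12}d\\
s_{13}c_{13}G&-s_{13}s_{12}c_{12}d&c_{13}^2G
\end{pmatrix}
\end{equation}
is real and has the eigenvalues $m_i$.

The vectors $p_0=(0,\cos\eta,\sin\eta)^T$ and $q_0=(0,-\sin\eta,\cos\eta)^T$ diagonalize the lower $2\times2$ block of $K$. In the basis $(\be,p_0,q_0)$ we have $K_{pq}=0$, $|K_{eq}|=\sqrt2\,\mu_+$, and
\[
\begin{gathered}
K_{ee}=\bar m+s_{13}^2G,\qquad K_{ep}=c_{13}(s_{12}c_{12}d\cos\eta+s_{13}G\sin\eta),\\
K_{pp}=\bar m+d\,(\cos2\theta_{12}-s_{13}s_{12}c_{12}\tan\eta).
\end{gathered}
\]
These are also the entries of $N$ in the basis $\be$, $\tilde p=R_{23}\Gamma p_0$, $\tilde q=R_{23}\Gamma q_0$. A direct calculation gives
\[
|\tilde q_\tau|^2-|\tilde q_\mu|^2=\cos2\theta_{23}\cos2\eta+\sin2\theta_{23}\sin2\eta\cos\delta,
\]
which vanishes by (\ref{sum}). We can therefore choose $D$ so that $D\bp=\tilde p$, $D\bq\propto\tilde q$ and $D\be=\zeta\be$, where the phase factor $\zeta$ is still free.

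Now take $\mu=\mu_+$ and $\phi=0$, so that $u=e^{i\chi}\be+\sqrt2e^{i\sigma}\bq$. The $(\bp,\bq)$ entry of $N-\mu uu^T$ is zero. For any $\chi$ and $\zeta$, a choice of $\sigma$ makes its $(\be,\bq)$ entry zero. Its $(v_1,v_2)$ entry vanishes when
\begin{equation}\label{Phi}
\mu_+e^{2i\chi}=\Phi(\zeta)\equiv\zeta^2K_{ee}+\zeta K_{ep}/\sqrt2-K_{pp}.
\end{equation}
It remains to find $\zeta$ on the unit circle with $|\Phi(\zeta)|=\mu_+$.

From (\ref{box}) and (\ref{hyp}) we have $|\tan2\eta|<0.159$, so $|\tan\eta|<0.08$ and $\cos\eta>0.996$. Also, $\eta$ has the sign of $\epsilon$. These facts give the inequality in (\ref{up}) and
\[
0.079\,|G|<\mu_+<0.112\,|G| .
\]
At $\zeta=1$,
\[
\frac{\Phi(1)}{G}=s_{13}^2-\epsilon\beta+\epsilon\,s_{13}s_{12}c_{12}\tan\eta+\frac{s_{13}c_{13}\sin\eta}{\sqrt2},
\]
where $\beta=\cos2\theta_{12}-c_{13}s_{12}c_{12}\cos\eta/\sqrt2$ lies in $[0,\,0.128]$. The right side is at most $0.0256+0.0052+0.0043+0.0090<0.045$. It is at least $0.0196-0.7\times0.128=-0.07$ when $\epsilon\ge0$, and it is positive when $\epsilon<0$. Hence $|\Phi(1)|<\mu_+$.

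At $\zeta=i$ we have $|\Phi(i)|\ge K_{ee}+K_{pp}$. The trace of $K$ on a plane is at least the sum of its two smallest eigenvalues, so (\ref{hyp}) gives $|\Phi(i)|>\mu_+$. By continuity, (\ref{Phi}) has a solution. \hfill$\square$

\medskip
For the measured angles, this family includes the case $\theta_{23}=45^\circ$, $\delta=\pm90^\circ$, which Result~\ref{r2} leaves out.

\subsection*{The operator in the right-handed sector}

Consider a type I seesaw with Dirac mass matrix $m_D\mathbf 1$. Let the heavy mass matrix $M_R$ be a TBM matrix plus $\mu_R\lambda$. For example, $\mu_R=\langle S\rangle^2/M_{Pl}$ if a scalar $S$ with a large vacuum value enters a flavour-blind dimension-5 operator. The light mass matrix is $-m_D^2M_R^{-1}$. Thus $M_R$ has the masses $m_D^2/m_i$ and the mixing matrix $V^*$, and $\cos\delta$ is unchanged.

\begin{result}\label{r5}
Assume (\ref{box}), normal ordering and $m_1\ge0.1\,m_3$. Replace $m_i$ by $1/m_i$ in (\ref{defs}) and (\ref{up}). Then this seesaw produces exactly every pattern that obeys (\ref{sum}), with $\mu_R=m_D^2\,\mu_+$.
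\end{result}

\noindent\emph{Proof.} It is enough to check (\ref{hyp}) for the inverse masses. Equation (\ref{eps}) is replaced by
\[
\frac1\epsilon=c_{12}^2+\frac{m_1}{m_3}\,\frac{\Delta_{32}}{\Delta_{21}}\,\frac{m_1+m_2}{m_2+m_3}
=c_{12}^2+\frac{m_1(m_3-m_2)}{m_3(m_2-m_1)},
\]
which increases with $m_1$. At $m_1=0.1\,m_3$ we have $m_2\le0.2042\,m_3$, so $1/\epsilon>1.43$ and $\epsilon<0.7$. Moreover $m_1/m_2>0.48$ and $|G|\le1/m_1$, so $1/m_2>0.48\,|G|$. \hfill$\square$

\section{Numerical Results}

We evaluate the closed formulas at the central values of $\Delta_{21}$, $\Delta_{31}$, $\theta_{12}$ and $\theta_{13}$ in (\ref{data}). Leaving $\theta_{23}$ free, the smallest strength that reproduces these values lies between $\mu_-$ and $\mu_+$. Table~1 lists both.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$m_1$ (eV)&$\mu_-$ (meV)&$\mu_+$ (meV)&$M_X$ at $\mu_+$ (GeV)&$\eta$\\
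\hline\hline
0&4.34&4.93&$6.1\times10^{15}$&$0.79^\circ$\\ \hline
0.01&3.96&4.20&$7.2\times10^{15}$&$0.33^\circ$\\ \hline
0.05&2.10&2.15&$1.4\times10^{16}$&$0.15^\circ$\\ \hline
0.45&0.282&0.289&$1.0\times10^{17}$&$0.12^\circ$\\ \hline
2&0.0637&0.0651&$4.6\times10^{17}$&$0.12^\circ$\\ \hline
\end{tabular}
\caption{The necessary strength $\mu_-$ and the attained strength $\mu_+$ for normal ordering. Neither depends on $\delta$. The solutions have $|\theta_{23}-45^\circ|\le\eta$.}
\end{table}

For normal ordering, $G/(m_3-m_2)=1+c_{12}^2d/(m_3-m_2)$ is largest at $m_1=0$. This gives $\mu_+/\mu_-<1.15$ for every $m_1$. For inverted ordering the corresponding bound is $1.08$. At $m_1=0$ and $\delta=207^\circ$, equation (\ref{sum}) gives $\theta_{23}=44.3^\circ$, inside the $1\sigma$ interval.

At the Planck value $\mu=2.5\times10^{-6}$~eV, Result~\ref{r3} requires $m_1>50.9$~eV for normal ordering, and $m_3>48$~eV for inverted ordering. The strength $\mu_+$ is continuous in $m_1$ and tends to zero as $m_1\to\infty$. It therefore takes the Planck value, and by (\ref{up}) it does so below $52.2$~eV. The threshold mass for normal ordering thus satisfies
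\begin{equation}
50.9\ \mathrm{eV}<m_{\rm threshold}<52.2\ \mathrm{eV}.
\end{equation}
This is more than 100 times the KATRIN limit of $0.45$~eV \cite{katrin}. Conversely, that limit requires $M_X<1.2\times10^{17}$~GeV for either ordering and all phases.

A real solution, with $\zeta=-1$ in (\ref{Phi}), is easy to check directly. Take
\begin{equation}
f=(\pi,0,0),\qquad \hat M_i=-(11.57,\ 3.39,\ 58.91)\ \mathrm{meV},\qquad \mu=4.91\ \mathrm{meV}.
\end{equation}
In the basis $(\be,\bp,\bq)$, equation (\ref{N}) becomes
\[
-N=\begin{pmatrix}3.933&-3.856&6.944\\-3.856&6.117&0\\6.944&0&49.090\end{pmatrix}\mathrm{meV}.
\]
The masses are $0.36$, $8.64$ and $50.14$~meV, and
\[
\begin{gathered}
\Delta_{21}=7.45\times10^{-5}\,\mathrm{eV}^2,\qquad \Delta_{31}=2.514\times10^{-3}\,\mathrm{eV}^2,\\
s_{12}^2=0.304,\quad s_{13}^2=0.0224,\quad \theta_{23}=44.2^\circ,\quad \delta=180^\circ .
\end{gathered}
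\]
Four real parameters put all six observables in their $1\sigma$ intervals. The sum of the masses, $0.059$~eV, is below the DESI limit of $0.064$~eV \cite{desi}. The solar amplitude $\sin^22\theta_{12}$ falls from $8/9$ to $0.846$. The amplitude $s_{23}^2\sin^22\theta_{13}$ of $P(\nu_\mu\to\nu_e)$ at the atmospheric frequency rises from zero to $0.043$.

In the seesaw case, the central values of $\theta_{23}$ and $\delta$ in (\ref{data}) solve (\ref{sum}) at $m_1\simeq11$~meV. There $\mu_R\simeq6.4\,m_D^2/\mathrm{eV}$. With $\langle S\rangle=2\times10^{16}$~GeV and $M_{Pl}=1.2\times10^{19}$~GeV, this corresponds to $m_D\simeq72$~GeV. The mass sum is then $0.077$~eV, which is allowed by KATRIN but is somewhat above the $\Lambda$CDM limit of \cite{desi}.

\section{Conclusions}

We have solved the problem of TBM mixing with a flavour-blind dimension-5 operator to all orders, for three flavours and arbitrary phases. Equations (\ref{c1}) and (\ref{c2}) decide which oscillation probabilities occur. At any nonzero strength, every generic set of probabilities occurs for sufficiently heavy neutrinos. The small changes found earlier reflect the masses assumed there.

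For the measured parameters, we have located the threshold strength to within 15\% for every mass spectrum. At the Planck scale the neutrinos would have to weigh about 50~eV, so this possibility is excluded for all phases. An operator near $6\times10^{15}$~GeV reproduces the data with hierarchical masses. A Planck-suppressed operator can also reproduce the oscillation data if it acts on the right-handed neutrinos.

The threshold is bracketed and is not determined exactly. The lower bound holds for every $\theta_{23}$, while the solutions that approach it obey (\ref{sum}). We have treated the unperturbed masses and phases as free parameters, and have not included renormalization group running.

\end{document}
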